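\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ap}{\mathrm{ap}}

\begin{document}

\title[Non-uniqueness for chemotaxis-fluid models]{Non-uniqueness from rest for chemotaxis-fluid models in three and higher dimensions}
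\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the chemotaxis Navier-Stokes equations in $\rn$, $N\ge3$, can have a continuum of finite energy solutions with the same data. The fluid is initially at rest, the oxygen is initially uniform, and the only force is buoyancy in a time-independent potential. The solutions are nonnegative, conserve mass and satisfy the energy identities. One of them stays at rest while the others convect. In the main example the potential is logarithmic and the suspension is stably stratified, and the instability is caused by chemotaxis. A second example shows that the smallness of the force cannot be removed from the critical uniqueness theory, however small the data are. In the absence of oxygen, the potential can be taken in $W^{1,q}$ for any given $q<\infty$ when $N=3$, and smooth when $N\ge5$. All results also hold for the chemotaxis Stokes system.
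\end{abstract}

\maketitle

\section{Introduction}

Aerobic swimming bacteria are slightly heavier than water, and they climb the gradient of the oxygen which they consume. Together these two facts can set a quiescent suspension in motion, a phenomenon known as bioconvection \cite{HP}. With the physical constants normalized, the model of Tuval et al.\ \cite{Tu} reads
\begin{equation}\label{CNS}\tag{CNS}
\begin{cases}
\partial_tc-\Delta c+cn+u\cdot\nabla c=0,\\
\partial_tn-\Delta n+\nabla\cdot(n\nabla c)+u\cdot\nabla n=0,\\
\partial_tu-\Delta u+\varkappa\,u\cdot\nabla u+n\nabla\Phi+\nabla p=0,\\
\nabla\cdot u=0
\end{cases}
\qquad\text{in }\rn\times(0,T).
\end{equation}
Here $c$ is the oxygen concentration, $n$ is the cell density, $u$ and $p$ are the velocity and the pressure, and $\Phi=\Phi(x)$ is the gravitational potential. The choice $\varkappa=1$ gives the Navier-Stokes coupling and $\varkappa=0$ the Stokes coupling. Both are allowed throughout.

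For regular potentials, the large data theory rests on an energy made of the entropy of $n$, the Fisher information of $c$ and the kinetic energy \cite{DLM,Wi1}. It yields global weak solutions in three dimensions \cite{Wi2}, and also suitable weak solutions \cite{CLWW}. Recently Shi, Wang \& Yang proved that smooth data launch global classical solutions for the Stokes coupling in $\mathbb R^3$ \cite{SWY1}, and for the fluid-free system in bounded domains of any dimension \cite{SWY2}.

A second line of work starts from scaling. Kozono, Miura \& Sugiyama \cite{KMS} solved \eqref{CNS} for small data and small $\nabla\Phi$ in weak Lebesgue spaces. Diebou \cite{D} reached the analogue of the Koch-Tataru class \cite{KT}, with $\nabla\Phi$ small in the Morrey space $M_{2,N-2}(\rn)$. The latter paper points out that uniqueness of weak solutions in three dimensions is unsolved. It also asks whether the smallness of the force can be dispensed with, and mentions non-uniqueness for large forces as a possibility.

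The non-uniqueness results known to us concern the fluid alone. Following the program of Jia \& \v Sver\'ak \cite{JS} and the work of Vishik \cite{Vi}, Albritton, Bru\'e \& Colombo \cite{ABC} constructed two Leray solutions with the same force. That force depends on time and is defined as the residual of a chosen unstable flow. Hou, Wang \& Yang \cite{HWY} gave a computer-assisted proof without force, and Coiculescu \& Palasek \cite{CP} obtained non-uniqueness in $BMO^{-1}$. The last two results apply to \eqref{CNS} with $n=0$. They rely on the convection term and on a rough initial velocity.

The purpose of this paper is to show that the coupling in \eqref{CNS} destroys uniqueness by itself. We take $u_0=0$, a constant $c_0$, and a compactly supported density $n_0$ of finite entropy with one point singularity. For suitable radial potentials we construct a continuum of finite energy solutions. The convection term plays no role, and no computer assistance is used.

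The mechanism is as follows. When the data and the potential are radial, buoyancy is a gradient. Hence there is a self-similar solution at rest which does not depend on the strength $\gamma$ of the potential, and $\gamma$ is a free parameter in the linearized problem. If the potential repels the cells from the origin, a large $|\gamma|$ produces a Rayleigh-Taylor instability. If it attracts them, heavy fluid lies below light fluid and that instability is absent. Chemotaxis then supplies another one. A rising parcel is poor in oxygen, so the cells leave it, it becomes lighter, and it keeps rising. This resembles salt fingering \cite{St}. At the length scale $\gamma^{-1/4}$ the effect is governed by the self-adjoint problem
\begin{equation}\label{sixth}
(\mu-\Delta)^3\vartheta=\frac{N-1}{N}\,\frac{\vartheta}{|z|^2}\qquad\text{in }\rn,
\end{equation}
which has a nontrivial solution for some $\mu>0$.

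The passage from an unstable self-similar solution to non-uniqueness, and the truncation to finite energy, follow the ideas of \cite{JS,Vi,ABC,ABC2}. The reduction of spherical convection to a scalar unknown is classical \cite{Ch}, and so is the use of positive operators in convection problems \cite{Yu}. The new ingredients are the rest states of Lemma \ref{lem:profile} and their instability.

\section{Function spaces and main results}

Throughout, $N\ge3$, $\|\cdot\|_q$ is the norm of $L^q(\rn)$, and $\PP$ is the Leray projection. Time-space norms are taken over $(0,T)\times\rn$.

\begin{definition}\label{def:energy}
An energy solution is a distributional solution $[c,n,u]$ of the Cauchy problem for \eqref{CNS} such that $c,n\ge0$,
\begin{gather*}
c\in L^\infty L^\infty,\qquad \nabla\sqrt c\in L^\infty L^2\cap L^2H^1,\qquad u\in C([0,T];L^2)\cap L^2H^1,\\
n\in C([0,T];L^1),\qquad (|x|+|\log n|)\,n\in L^\infty L^1,\qquad \nabla\sqrt n\in L^2L^2,
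\end{gather*}
and such that, for every $t\in(0,T]$, we have $\int n(t)=\int n_0$ and
\begin{gather}
\int n(t)\log n(t)+4\int_0^t\!\!\int|\nabla\sqrt n|^2=\int n_0\log n_0+\int_0^t\!\!\int\nabla n\cdot\nabla c,\label{entropy}\\
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2=\frac12\|u_0\|_2^2-\int_0^t\!\!\int n\,u\cdot\nabla\Phi.\label{kinetic}
\end{gather}
\end{definition}

We also use the scale invariant class $\X_T$ of \cite{D}. Up to equivalence, its norm is
\begin{multline*}
\big\|[c,n,u]\big\|_{\X_T}=\sup_{0<t\le T}\Big(\|c\|_\infty+t^{\frac12}\|\nabla c\|_\infty+t\|n\|_\infty+t^{\frac12}\|u\|_\infty\Big)\\
+\sup_{x\in\rn,\ R^2\le T}\Big(R^{-N}\int_0^{R^2}\!\!\int_{|y-x|<R}\big(|\nabla c|^2+R^2n^2+|u|^2\big)\,dy\,dt\Big)^{\frac12}.
\end{multline*}

Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$. For $0\le\alpha<N-2$, $A>0$ and $B\ge0$, consider the data
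\begin{equation}\label{data}
c_0=B,\qquad n_0=A\,\chi(x)\,|x|^{-2-\alpha},\qquad u_0=0.
\end{equation}
Then $n_0\in L^q$ for $1\le q<N/(2+\alpha)$, so the data have finite mass, entropy and energy. A potential is said to be \emph{of type $(\alpha,\gamma)$} if it is radial and smooth away from the origin, and
\begin{equation}\label{potential}
\nabla\Phi=\gamma|x|^{\alpha-2}x\quad\text{for }0<|x|<1,\qquad |\nabla\Phi|\le C|x|^{\alpha-1}\quad\text{for }x\ne0.
\end{equation}
The model of type $(0,\gamma)$ is $\Phi=\gamma\log|x|$. Its gradient belongs to $L^{N,\infty}\subset M_{2,N-2}$, which is the setting of \cite{KMS,D}. The potential attracts the cells to the origin when $\gamma>0$.

\begin{definition}\label{def:branch}
The Cauchy problem \emph{branches} if there are $T>0$ and energy solutions $[c^\eta,n^\eta,u^\eta]$, $\eta\in[-1,1]$, on $(0,T)$ with the given data, such that:
\begin{enumerate}
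\item[(a)] $c^\eta$ and $n^\eta$ are bounded and classical on $\rn\times[t_0,T]$ for every $t_0>0$, and $u^\eta\in L^\infty(H^1\cap L^\infty)\cap L^2H^2$;
\item[(b)] for $\eta=0$ the solution is radial and its velocity vanishes identically;
\item[(c)] if $\eta\ne\eta'$, then $u^\eta(t)\ne u^{\eta'}(t)$ along a sequence of times tending to $0$.
\end{enumerate}
\end{definition}

Our main results are the following.

\begin{theorem}[Branching caused by chemotaxis]\label{thm:main}
There exist $A,B,\gamma_0>0$ such that, for every $\gamma\ge\gamma_0$ and every potential of type $(0,\gamma)$, the Cauchy problem with the data \eqref{data}, $\alpha=0$, branches. All the solutions belong to $\X_T$.
\end{theorem}

The self-similar rest state behind this theorem has a density which decreases strictly in $|x|$, so it is stably stratified. With the opposite sign of the force, the data may be as small as we wish.

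\begin{theorem}[Small data, large force]\label{thm:small}
For every $\delta>0$ there exist $A,B\in(0,\delta)$ and $\gamma<0$ such that, for every potential of type $(0,\gamma)$, the Cauchy problem with the data \eqref{data}, $\alpha=0$, branches. All the solutions have norm at most $\delta$ in $\X_T$.
\end{theorem}

Finally, one can trade integrability of the density for regularity of the potential. Here we take $c\equiv0$, so that \eqref{CNS} is a Boussinesq system.

\begin{theorem}[Regular potentials]\label{thm:regular}
Let $0<\alpha<N-2$ and $B=0$. There is $\mathrm{Ra}_0=\mathrm{Ra}_0(N,\alpha)$ such that, if $\gamma<0$ and $A|\gamma|\ge\mathrm{Ra}_0$, the Cauchy problem with the data \eqref{data} branches for every potential of type $(\alpha,\gamma)$. In particular, branching occurs for compactly supported potentials of class
\begin{itemize}
\item $W^{1,q}$, for any given $q<\infty$, when $N=3$;
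\item $C^{1,\beta}$, for any given $\beta<1$, when $N=4$;
\item $C^\infty$, when $N\ge5$.
\end{itemize}
\end{theorem}

For the last assertion take $\Phi=\gamma\alpha^{-1}\chi|x|^\alpha$, with $\alpha$ close to $1$, $\alpha$ close to $2$, and $\alpha=2$, respectively.

\subsection*{Optimality of main results}
The contraction argument of \cite{D} gives uniqueness in a small ball of $\X_T$ when the force is small. Theorem \ref{thm:small} shows that no such ball, independent of the force, exists. What has to be small is the product of density and force. Indeed, replacing $n$ by $\beta n$ and $\Phi$ by $\Phi/\beta$, with $\beta\ge1$, changes only the consumption term, which is multiplied by $1/\beta$. So the argument of \cite{D} applies to any force, provided that $c_0$, $u_0$ and $(1+\|\nabla\Phi\|_{M_{2,N-2}})\,n_0$ are small in the norms used there.

\begin{remark}
In three dimensions our potentials are not Lipschitz. This reflects scaling: a bounded $\nabla\Phi$ corresponds to $\alpha=1$, and then the critical density is a Dirac mass, which has infinite entropy. We do not settle uniqueness from rest for $N=3$ with a Lipschitz potential and data of finite entropy.
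\end{remark}

\section{Preliminaries and auxiliary results}

\subsection{Self-similar rest states}
Set
\[
s=\log t,\qquad y=x/\sqrt t,\qquad r=|y|,\qquad \A=\Delta+\tfrac12y\cdot\nabla,
\]
and $\langle y\rangle=(1+r^2)^{1/2}$. We use solutions of the form
\begin{equation}\label{rest}
c^*=\bar c(y),\qquad n^*=t^{-1-\alpha/2}\,\bar n(y),\qquad u^*=0,
\end{equation}
with radial profiles. Since $n^*\nabla\Phi$ is a gradient, the fluid equation holds automatically.

For $\alpha>0$ we take $\bar c=0$ and $\bar n=Ae^{\Delta}|y|^{-2-\alpha}$. This function is smooth, $\bar n'<0$ for $r>0$, and $|\nabla^j\bar n|\le C\langle y\rangle^{-2-\alpha-j}$. For $\alpha=0$ the profiles must solve
\begin{equation}\label{profile}
\A\bar c=\bar n\bar c,\qquad \A\bar n+\bar n=\nabla\cdot(\bar n\nabla\bar c).
\end{equation}

\begin{lemma}\label{lem:profile}
Let $0<a<1$ and $0\le b\le1/a$. System \eqref{profile} has a smooth radial solution on $\rn$ with $\bar n(0)=a$ and $\bar c(0)=b$. It has the following properties.
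\begin{enumerate}
\item[(i)] We have $\bar n>0$, and $\bar n'<0$ for $r>0$. The second derivatives of $\bar c$ and $\bar n$ are bounded, and
\[
\bar n\le C\langle y\rangle^{-2},\qquad|\bar n'|\le C\langle y\rangle^{-3},\qquad0\le\bar c'\le Cb\langle y\rangle^{-3},
\]
with $C=C(N,a)$. The limits $A=\lim_{r\to\infty}r^2\bar n>0$ and $B=\lim_{r\to\infty}\bar c$ exist.
\item[(ii)] For $b=0$ we have $\bar n=Ae^\Delta|y|^{-2}$, with $A$ proportional to $a$. For fixed $a$, the functions $\langle y\rangle^2\bar n$ and $\bar n'$ converge uniformly, as $b\to0$, to their values at $b=0$.
\item[(iii)] If $b=1/a$, then $\bar c''(0)=1/N$ and
\[
d(a):=\Big(\int_0^\infty|\bar n'|^2r^{-3}\,dr\Big)^{1/2}\longrightarrow0\qquad\text{as }a\to1.
\]
\end{enumerate}
\end{lemma}

The proof is given in the Appendix.

\subsection{The linearized problem}
Write a perturbation of \eqref{rest} as
\begin{equation}\label{scale}
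\big[\phi(y,s),\ t^{-1-\alpha/2}\theta(y,s),\ t^{-1/2}U(y,s)\big],\qquad W=[\phi,\theta,U].
\end{equation}
When $\alpha>0$ we have $\phi=0$, and the first component is omitted everywhere. For $\nabla\Phi=\gamma|x|^{\alpha-2}x$ the equations become
\[
\partial_sW=\LL_0W+\B W+Q(W,W),\qquad \LL_0=\operatorname{diag}\big(\A,\ \A+1+\tfrac\alpha2,\ \A+\tfrac12\big),
\]
where
\begin{align*}
\B W&=-\big[\bar n\phi+\bar c\theta+U\cdot\nabla\bar c,\ \ \nabla\cdot(\theta\nabla\bar c+\bar n\nabla\phi+\bar nU),\ \ \gamma\PP(\theta|y|^{\alpha-2}y)\big],\\
Q(W,W')&=-\big[\theta\phi'+U\cdot\nabla\phi',\ \ \nabla\cdot(\theta\nabla\phi'+\theta U'),\ \ \varkappa\PP\nabla\cdot(U\otimes U')\big].
\end{align*}

Let $\varpi=\langle y\rangle^\alpha$. With $U$ always divergence free, define
\begin{align*}
E_q&=\{\phi\in W^{1,q},\ \varpi\theta\in L^q,\ U\in L^q\},&E&=E_2\cap E_\infty,\\
F_q&=\{\phi\in L^q,\ \varpi\theta\in W^{-1,q},\ U\in W^{-1,q}\},&F&=F_2\cap F_{2N}.
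\end{align*}
In $E_\infty$, the space $L^\infty$ is replaced by the continuous functions vanishing at infinity. By duality, Hardy's inequality gives
\begin{equation}\label{hardy}
\big\||y|^{-1}f\big\|_{W^{-1,q}}\le C\|f\|_q,\qquad2\le q<\infty.
\end{equation}
Hence $\B:E_q\to F_q$ is bounded for these $q$. The maps $\B:E\to F$ and $Q:E\times E\to F$ are bounded as well.

The formula
\begin{equation}\label{OU}
e^{s\A}f(y)=\big(e^{(e^s-1)\Delta}f\big)(e^{s/2}y)
\end{equation}
shows that $e^{s\LL_0}$ is strongly continuous on $E$. It also gives $\omega_0=\omega_0(N,\alpha)$ such that $\|e^{s\LL_0}\|_{E\to E}\le Ce^{\omega_0s}$ and
\begin{equation}\label{smooth}
\|e^{s\LL_0}\|_{F_q\to E_p}\le Cs^{-\frac12-\frac N2(\frac1q-\frac1p)}e^{\omega_0s},\qquad
\|e^{s\LL_0}\|_{F\to E}\le Cs^{-\frac34}e^{\omega_0s},
\end{equation}
for $2\le q\le p\le\infty$, $q<\infty$. Therefore the equation
\[
\T(s)=e^{s\LL_0}+\int_0^se^{(s-\sigma)\LL_0}\B\,\T(\sigma)\,d\sigma
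\]
defines a strongly continuous semigroup on $E$. It also acts from $F$ to $E$, with norm $O(s^{-3/4})$ for $0<s\le1$.

Put $R_\lambda=\int_0^\infty e^{-\lambda s}e^{s\A}ds$. A number $\lambda$ with $\re\lambda>\omega_0$ is an eigenvalue of the generator of $\T$ if and only if there is a nonzero $W\in E_2$ with
\begin{align}
\phi&=-R_\lambda\big(\bar n\phi+\bar c\theta+U\cdot\nabla\bar c\big),\label{e1}\\
\theta&=-R_{\lambda-1-\alpha/2}\big(\nabla\cdot(\theta\nabla\bar c+\bar n\nabla\phi)+U\cdot\nabla\bar n\big),\label{e2}\\
U&=-\gamma R_{\lambda-1/2}\PP\big(\theta|y|^{\alpha-2}y\big).\label{e3}
\end{align}
Indeed, by \eqref{smooth} such a $W$ passes from $E_q$ to $E_p$ whenever $1/q-1/p<1/N$. It therefore lies in $E$.

\begin{lemma}\label{lem:top}
Suppose that there is an eigenvalue with real part at least $\lambda_*>\omega_0$. Then there is an eigenvalue $\lambda$ with $\omega:=\re\lambda\ge\lambda_*$ such that
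\begin{equation}\label{growth}
\|\T(s)\|_{F\to E}\le Cs^{-3/4}e^{(\omega+1/4)s},\qquad s>0.
\end{equation}
\end{lemma}

\begin{proof}
Split $\B=\B_0+\B_1$, where $\B_0W=-[B\theta,\,0,\,\gamma\PP(\theta|y|^{\alpha-2}y)]$. Since $\B_0e^{s\LL_0}\B_0=0$, the semigroup associated with $\LL_0+\B_0$ is
\[
\T_0(s)=e^{s\LL_0}+\int_0^se^{(s-\sigma)\LL_0}\B_0e^{\sigma\LL_0}\,d\sigma.
\]
Its growth bound is at most $\omega_0$, whatever $\gamma$ and $B$ are.

The coefficients $\varpi\bar n$, $\bar c-B$ and $\nabla\bar c$ of $\B_1$ vanish at infinity. Approximating them uniformly by compactly supported functions, we see from \eqref{OU} that $e^{s\LL_0}\B_1$ is compact on $E$ for $s>0$. The same then holds for $\T_0(s)\B_1$, and for
\[
\T(s)-\T_0(s)=\int_0^s\T_0(s-\sigma)\B_1\T(\sigma)\,d\sigma.
\]
So the essential growth bound of $\T$ is at most $\omega_0$. If the growth bound of a semigroup exceeds its essential growth bound, then it is the real part of an eigenvalue \cite[Corollary IV.2.11]{EN}. Together with the estimate for $s\le1$, this gives \eqref{growth}.
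\end{proof}

We next eliminate $\phi$ and $\theta$. For given $U\in L^2$, the right-hand sides of \eqref{e1}--\eqref{e2} define an affine map of the space $\{\phi\in H^1,\ \varpi\theta\in L^2\}$. By \eqref{smooth}, its Lipschitz constant is at most $C(\re\lambda-\omega_0)^{-1/2}$. Hence there is $\lambda_1>\omega_0$ such that, for $\re\lambda>\lambda_1$, these two equations have a unique solution. We write $\theta=\Theta_\lambda U$. The number $\lambda_1$ does not depend on $\gamma$, nor on $b$ when $a$ is fixed, nor on $A$ when $\bar c=0$. Set
\[
\K(\lambda)U=-\gamma R_{\lambda-1/2}\PP\big(|y|^{\alpha-2}y\,\Theta_\lambda U\big).
\]
This is an analytic family of operators on the divergence-free fields of $L^2$. Its members are compact, because $\nabla\bar c$ and $\varpi\nabla\bar n$ vanish at infinity, and $\|\K(\lambda)\|\to0$ as $\lambda\to+\infty$. For $\re\lambda>\lambda_1$ we conclude that
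\begin{equation}\label{BS}
\lambda\text{ is an eigenvalue}\iff\ker(I-\K(\lambda))\ne\{0\},
\end{equation}
and that every eigenvector has $U\ne0$.

We shall use the following standard form of Rouch\'e's theorem.

\begin{lemma}\label{lem:rouche}
Let $\K_0(\mu)$ be an analytic family of compact operators on a half-plane. Suppose that $I-\K_0$ is invertible at some point but not at $\mu_0$. For every small closed disc $\mathbb D$ centered at $\mu_0$ there is $\delta_0>0$ with the following property. If $\K_1$ is another analytic family of compact operators and $\sup_{\mathbb D}\|\K_1-\K_0\|\le\delta_0$, then $I-\K_1(\mu)$ has a nontrivial kernel for some $\mu\in\mathbb D$.
\end{lemma}

\begin{proof}
By the analytic Fredholm theorem, $M=\sup_{\partial\mathbb D}\|(I-\K_0)^{-1}\|$ is finite. Take $\delta_0=1/(4M)$. Then $\|(I-\K_1)^{-1}\|\le2M$ on $\partial\mathbb D$. If there were no kernel in $\mathbb D$, the maximum principle would give the same bound at $\mu_0$. A unit vector in $\ker(I-\K_0(\mu_0))$ then yields $1\le2M\delta_0$, which is false.
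\end{proof}

\subsection{Dipole fields}
A \emph{dipole} is a function of the form $k(r)y_1$. Let $\V$ be the space of divergence-free $L^2$ fields of the form $f(r)e_1+h(r)y_1y$. These fields are the first columns of the $O(N)$-equivariant matrix fields. Since all our operators commute with $O(N)$, the operator $\K(\lambda)$ preserves $\V$.

\begin{lemma}\label{lem:dipole}
For $U\in\V$ put $w=y\cdot U=k(r)y_1$.
\begin{enumerate}
\item[(i)] The map $U\mapsto w$ is an isomorphism from $\V$ onto the dipoles in $\dot H^1$, and $r^{N/2}|k(r)|\le C\|U\|_2$.
\item[(ii)] We have $y\cdot R_{\lambda-1/2}U=R_\lambda w$ and $y\cdot(\mu-\Delta)^{-1}U=(\mu-\Delta)^{-1}w$.
\item[(iii)] If $\psi$ is a dipole and $\psi y\in L^2$, then $-\Delta\big(y\cdot\PP(\psi y)\big)=(N-1)\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $k=f+r^2h$ and $\nabla\cdot U=y_1\big(k'/r+(N-1)h\big)$. Therefore
\[
U=ke_1+\frac{rk'}{N-1}\Big(e_1-\frac{y_1y}{r^2}\Big),\qquad\nabla w=ke_1+rk'\,\frac{y_1y}{r^2}.
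\]
Separate the radial and tangential components. Then $\|U\|_2^2$ and $\|\nabla w\|_2^2$ are both comparable to $\int_0^\infty(|k|^2+r^2|k'|^2)r^{N-1}dr$. This integral also bounds $r^N|k(r)|^2$, which proves (i).

For a divergence-free field $V$ we have $\Delta(y\cdot V)=y\cdot\Delta V$. Thus the heat semigroup commutes with $V\mapsto y\cdot V$, and (ii) follows from \eqref{OU}.

Finally, let $\psi$ be smooth and compactly supported, and put $V=\PP(\psi y)$. Then
\[
\Delta(y\cdot V)=y\cdot\big(\Delta(\psi y)-\nabla\nabla\cdot(\psi y)\big)=r^2\Delta\psi-r^2\partial_r^2\psi-(N-1)r\partial_r\psi.
\]
The right-hand side is the spherical Laplacian of $\psi$, which equals $-(N-1)\psi$. Density gives (iii).
\end{proof}

\subsection{Unstable eigenvalues}
The next proposition is the main step of the paper.

\begin{proposition}\label{prop:attract}
Let $\alpha=0$ and $b=1/a$. If $a<1$ is close enough to $1$, there is $\mu_*>0$ such that, for all large $\gamma>0$, there is an eigenvalue with $\re\lambda\ge\mu_*\sqrt\gamma$.
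\end{proposition}

\begin{proof}
Write $\gamma=\eps^{-4}$ and $\lambda=\mu\eps^{-2}$, with $\mu$ in a compact subset of $\{\re\mu>0\}$. We work on $\V$, and $\eps$ is small depending on $a$. Constants denoted by $C_0$ are independent of $a$, while those denoted by $C$ may depend on it.

Let $R$ stand for any of $R_\lambda$, $R_{\lambda-1/2}$, $R_{\lambda-1}$. By \eqref{OU},
\begin{equation}\label{res}
\begin{gathered}
\|R\|\le C_0\eps^2\quad\text{on }L^2,\ H^1\text{ and }L^2(|y|^{-2}dy),\\
\|R\|_{L^2\to H^1}+\|R\|_{H^{-1}\to L^2}\le C_0\eps.
\end{gathered}
\end{equation}
The weighted bound holds because the heat semigroup is dominated by the maximal function and $|y|^{-2}$ is an $A_2$ weight.

\smallskip
\noindent\textbf{Step 1} (Expansion of $\Theta_\lambda$).
Let $U\in\V$ with $\|U\|_2=1$, and put $w=y\cdot U$. Set
\[
g=\bar c'/r,\qquad G_1=U\cdot\nabla\bar c=gw,\qquad G_2=U\cdot\nabla\bar n=\bar n'w/r.
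\]
Lemmas \ref{lem:profile} and \ref{lem:dipole} give
\begin{equation}\label{G}
\|G_1\|_{H^1}+\|G_2\|_{H^1}\le C,\qquad\big\||y|^{-1}G_2\big\|_2\le C_0\,d(a).
\end{equation}
The second bound follows from $|G_2|\le|\bar n'||k|$ and $|k|\le C_0r^{-N/2}$. Define
\[
\phi_1=-R_\lambda G_1,\qquad\theta_1=-R_{\lambda-1}\nabla\cdot(\bar n\nabla\phi_1),\qquad\theta_2=-R_{\lambda-1}G_2.
\]
Then $\|\phi_1\|_{H^1}+\|\theta_2\|_{H^1}\le C\eps^2$ and $\|\theta_1\|_2\le C\eps^3$. The pair $[\phi_1,\theta_1+\theta_2]$ solves \eqref{e1} and \eqref{e2} up to the respective errors
\[
R_\lambda(\bar n\phi_1+\bar c\theta_2)+R_\lambda(\bar c\theta_1),\qquad
R_{\lambda-1}\nabla\cdot(\theta_2\nabla\bar c)+R_{\lambda-1}\nabla\cdot(\theta_1\nabla\bar c).
\]
By \eqref{res}, the first error is $O(\eps^4)$ in $H^1$ and the second is $O(\eps^4)$ in $L^2$. Since the system is a contraction,
\[
\|\Theta_\lambda U-\theta_1-\theta_2\|_2\le C\eps^4.
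\]
By \eqref{hardy} and \eqref{res}, this remainder contributes at most $C\eps$ to $\|\K(\lambda)U\|_2$. By the weighted bound in \eqref{res} and by \eqref{G}, the term $\theta_2$ contributes at most $C_0d(a)$. Hence
\begin{equation}\label{K1}
\Big\|\K(\lambda)U+\gamma R_{\lambda-1/2}\PP\Big(\frac y{|y|^2}\theta_1\Big)\Big\|_2\le C_0d(a)+C\eps.
\end{equation}

\smallskip
\noindent\textbf{Step 2} (The limit operator).
We have $\nabla R_\lambda=R_{\lambda-1/2}\nabla$. Conjugate by the unitary dilation $D_\eps$ associated with $y=\eps z$. The powers of $\eps$ cancel, and the map $U\mapsto-\gamma R_{\lambda-1/2}\PP(\theta_1y/|y|^2)$ becomes
\begin{equation}\label{inner}
U\longmapsto-R^\eps_{1/2}\,\PP\,\frac z{|z|^2}\,R^\eps_1\,\nabla\cdot\Big(\bar n(\eps z)\,R^\eps_{1/2}\,\nabla\big(g(\eps z)\,z\cdot U\big)\Big).
\end{equation}
Here
\[
R_j^\eps f(z)=\int_0^\infty e^{-(\mu-j\eps^2)\sigma}\big(e^{\eps^{-2}(e^{\eps^2\sigma}-1)\Delta}f\big)(e^{\eps^2\sigma/2}z)\,d\sigma.
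\]
Let $S=(\mu-\Delta)^{-1}$ and $\Lambda=(1-\Delta)^{3/4}$. By dominated convergence, $R_j^\eps$, $R_j^\eps\nabla$ and $R_j^\eps\Lambda$ converge strongly on $L^2$, together with their adjoints, to $S$, $S\nabla$ and $S\Lambda$.

Moreover,
\[
\nabla\big(g(\eps z)\,w\big)=g(\eps z)\nabla w+(rg')(\eps|z|)\,\frac z{|z|}\,\frac w{|z|}.
\]
The maps $U\mapsto\nabla w$ and $U\mapsto w/|z|$ are bounded from $\V$ to $L^2$. The multipliers $\bar n(\eps z)$, $g(\eps z)$ and $(rg')(\eps|z|)$ are bounded and converge pointwise to $a$, $1/N$ and $0$.

Finally, $\Lambda^{-1}|z|^{-1}$ is compact on $L^2$. Indeed, $|z|^{-1}$ vanishes at infinity, and near the origin it is small compared with $|z|^{-5/4}$, while $\Lambda^{-1}|z|^{-5/4}$ is bounded by the fractional Hardy inequality.

So \eqref{inner} is a product of three factors: the strongly convergent operator $-R_{1/2}^\eps\Lambda$, the fixed compact operator $\Lambda^{-1}\PP\,z|z|^{-2}$, and an operator whose adjoint converges strongly. Such a product converges in norm. The convergence is locally uniform in $\mu$, since the argument applies along any convergent sequence of values of $\mu$. The limit is $a\K_0(\mu)$, where
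\[
\K_0(\mu)U=\frac1N\,S\,\PP\Big(\frac z{|z|^2}(-\Delta)S^2(z\cdot U)\Big).
\]
Combining this with \eqref{K1}, we obtain
\begin{equation}\label{close}
\big\|D_\eps^{-1}\K(\mu\eps^{-2})D_\eps-\K_0(\mu)\big\|_{\V\to\V}\le C_0\big(d(a)+1-a\big)+o(1)\qquad\text{as }\eps\to0.
\end{equation}

\smallskip
\noindent\textbf{Step 3} (A fixed point of $\K_0$).
The family $\K_0$ is compact, analytic and independent of $a$. By scaling, $\|\K_0(\mu)\|$ is proportional to $\mu^{-2}$ for $\mu>0$.

For $\mu>0$, the operator $|z|^{-1}S^3|z|^{-1}$ is compact, self-adjoint and positive on the dipoles in $L^2$. Its norm is also proportional to $\mu^{-2}$. Choose $\mu=\mu_0>0$ so that this norm equals $N/(N-1)$, and let $f$ be a corresponding eigenfunction. Then $\vartheta=S^3(f/|z|)$ is a nonzero dipole in $H^1$, and
\[
(N-1)S^3\big(\vartheta/|z|^2\big)=N\vartheta.
\]
This is \eqref{sixth}. Put $U=S\PP(\vartheta z/|z|^2)\in\V$. By Lemma \ref{lem:dipole},
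\[
(-\Delta)S^2(z\cdot U)=(N-1)S^3\big(\vartheta/|z|^2\big)=N\vartheta.
\]
Thus $U\ne0$ and $\K_0(\mu_0)U=U$.

Take a disc $\mathbb D\subset\{\re\mu>\mu_0/2\}$ and a number $\delta_0$ from Lemma \ref{lem:rouche}. By Lemma \ref{lem:profile}(iii), we can fix $a$ with $C_0(d(a)+1-a)\le\delta_0/2$. For all small $\eps$, estimate \eqref{close} and Lemma \ref{lem:rouche} give $\mu\in\mathbb D$ such that $I-\K(\mu\eps^{-2})$ has a kernel. By \eqref{BS}, the proposition holds with $\mu_*=\mu_0/2$.
\end{proof}

The repelling case is simpler, because the problem has a positivity structure.

\begin{proposition}\label{prop:repel}
Let $0\le\alpha<N-2$, $\bar c=0$ and $\bar n=Ae^\Delta|y|^{-2-\alpha}$. For every large $\lambda_*$ there is $\mathrm{Ra}_0=\mathrm{Ra}_0(N,\alpha,\lambda_*)$ such that, if $\gamma<0$ and $A|\gamma|\ge\mathrm{Ra}_0$, there is an eigenvalue $\lambda\ge\lambda_*+1$.

If $\alpha=0$, fix $a\in(0,1)$, a large $\lambda_*$ and such a $\gamma$. Then, for all small $b>0$, the profile of Lemma \ref{lem:profile} has an eigenvalue with $\re\lambda\ge\lambda_*$.
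\end{proposition}

\begin{proof}
For real $\lambda>\lambda_1$ and $U\in\V$, Lemma \ref{lem:dipole} gives
\begin{equation}\label{positive}
y\cdot\K(\lambda)U=(N-1)|\gamma|\,R_\lambda(-\Delta)^{-1}\Big(|y|^{\alpha-2}R_{\lambda-1-\alpha/2}\big(|\bar n'|\,w/r\big)\Big).
\end{equation}
On functions odd in $y_1$, the operators $e^{t\Delta}$ and $(-\Delta)^{-1}$ solve Dirichlet problems in the half-space $\{y_1>0\}$. Hence $\K(\lambda)$ preserves the closed cone $\{U\in\V:k\ge0\}$, whose span is dense in $\V$. It maps each nonzero element of the cone to a field with $k>0$ on $(0,\infty)$.

Let $U_0$ correspond to a nonzero smooth function $k_0\ge0$ with compact support in $(0,\infty)$. Then $\K(\lambda)U_0-\delta U_0$ lies in the cone for some $\delta>0$. So does $\K(\lambda)^jU_0-\delta^jU_0$, for every $j$. Pairing with $k_0$, we find that the spectral radius of $\K(\lambda)$ on $\V$ is at least $\delta$. By the Krein-Rutman theorem \cite[Theorem 19.2]{De}, a compact operator which preserves a closed cone with dense span has its spectral radius as an eigenvalue, provided that this radius is positive.

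By \eqref{positive}, the radius has the form $A|\gamma|\rho(\lambda)$, where $\rho>0$ depends only on $N$ and $\alpha$. The function $\rho$ is continuous, since the operators are compact, and it tends to $0$ at infinity. If $A|\gamma|\ge\mathrm{Ra}_0:=1/\rho(\lambda_*+1)$, the radius therefore equals $1$ for some $\lambda\ge\lambda_*+1$. The first assertion follows from \eqref{BS}.

Now let $\alpha=0$ and $b\to0$. By Lemma \ref{lem:profile}, $\bar c$ and $\bar n$ converge in $W^{1,\infty}$ to their values at $b=0$. Hence $\K(\lambda)$ converges in norm, locally uniformly in $\lambda$. Lemma \ref{lem:rouche} gives the second assertion.
\end{proof}

\section{Proofs of main results}

The three theorems follow from the preceding propositions and the next statement.

\begin{proposition}\label{prop:branch}
Consider one of the rest states \eqref{rest}, with its constants $A$ and $B$. Suppose that there is an eigenvalue with real part at least
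\[
\lambda_*=\max(\lambda_1+1,\ 2N).
\]
Then the Cauchy problem with the data \eqref{data} branches for every potential of type $(\alpha,\gamma)$. If $\alpha=0$, the solutions belong to $\X_T$, and
\begin{equation}\label{Xbound}
\limsup_{T'\to0}\ \sup_\eta\big\|[c^\eta,n^\eta,u^\eta]\big\|_{\X_{T'}}\le C(N)\sup_y\big(\bar c+\langle y\rangle|\nabla\bar c|+\langle y\rangle^2\bar n\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda$ and $\omega$ be as in Lemma \ref{lem:top}, and let $\Xi\in E$ be a corresponding eigenvector. Its velocity component $\Xi_U$ is nonzero. Multiplying $\Xi$ by a constant, we may assume that $\re\Xi_U\ne0$.

\smallskip
\noindent\textbf{Step 1} (An approximate solution of finite mass).
Locally in $\{x\ne0\}$, the functions $c^*$, $\nabla c^*$ and $n^*$ are bounded up to $t=0$. The pair $[c^*,n^*]$ takes there the smooth initial value $[B,A|x|^{-2-\alpha}]$. By local parabolic regularity, it is smooth in $\{x\ne0\}\times[0,1]$.

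On $\{x\ne0\}$, the first two equations of \eqref{CNS} with $u=0$ determine recursively a formal power series in $t$ from the data $[c_0,n_0]$. Let $[c^K,n^K]$ be its truncation at an order $K\ge\omega+1+N/4$. It equals $[B,0]$ for $|x|\ge3$, and it is the Taylor polynomial of $[c^*,n^*]$ for $0<|x|<2$. Take a smooth radial cut-off $\zeta$, with $0\le\zeta\le1$, equal to $1$ for $|x|\le1$ and supported in $\{|x|<2\}$. Set
\[
[c^\ap,n^\ap]=\zeta\,[c^*,n^*]+(1-\zeta)\,[c^K,n^K].
\]
This radial pair solves the first two equations with $u=0$, up to errors which are $O(t^K)$ and supported in $\{1\le|x|\le3\}$. In addition, $\PP(n^\ap\nabla\Phi)=0$.

We look for a solution $[c^\ap+\tilde c,\ n^\ap+\tilde n,\ u]$, with $[\tilde c,\tilde n,u]$ of the form \eqref{scale}. The equation for $W$ is
\begin{equation}\label{Weq}
\partial_sW=(\LL_0+\B)W+\mathcal E(s)W+Q(W,W)+\mathcal R(s).
\end{equation}
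Here $\mathcal R$ is the rescaled error, so that $\|\mathcal R(s)\|_F\le Ce^{(K-N/4)s}\le Ce^{(\omega+1)s}$ for $s\le0$. The operator $\mathcal E(s)$ accounts for the differences between $[c^\ap,n^\ap]$ and $[c^*,n^*]$, and between $\nabla\Phi$ and $\gamma|x|^{\alpha-2}x$. After rescaling, these differences are supported in $\{|y|\ge e^{-s/2}\}$. On that set:
\begin{itemize}
\item the difference of the oxygen profiles is $O(e^s)$ in $W^{1,\infty}$;
\item the difference of the density profiles is $O(e^s\varpi^{-1})$;
\item the difference of the forces is $O(|y|^{\alpha-1})=O(e^{s/2}\varpi)$.
\end{itemize}
Consequently $\|\mathcal E(s)\|_{E\to F}\le Ce^{s/2}$.

\smallskip
\noindent\textbf{Step 2} (The family of solutions).
For $\eta\in[-1,1]$ put $W=\eta\re(e^{\lambda s}\Xi)+Z$. We solve
\begin{equation}\label{fixed}
Z(s)=\int_{-\infty}^s\T(s-\sigma)\big(\mathcal EW+Q(W,W)+\mathcal R\big)(\sigma)\,d\sigma
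\end{equation}
in the set of continuous maps $Z:(-\infty,s_0]\to E$ with $\|Z(s)\|_E\le e^{(\omega+1/3)s}$. On this set $\|W(s)\|_E\le Ce^{\omega s}$. So the bracket in \eqref{fixed} is $O(e^{(\omega+1/2)\sigma})$ in $F$. By \eqref{growth}, the right-hand side of \eqref{fixed} is bounded in $E$ by $Ce^{(\omega+1/2)s}$. In the same way, its Lipschitz constant for the weighted supremum norm is at most $Ce^{s_0/2}$. If $s_0$ is sufficiently negative, the contraction principle gives a unique fixed point for each $\eta$. This defines a mild solution $W^\eta$ of \eqref{Weq}. We put $T=e^{s_0}$.

Choose $s_j\to-\infty$ with $e^{\lambda s_j}=e^{\omega s_j}$. Then
\[
e^{-\omega s_j}\big(U^\eta-U^{\eta'}\big)(s_j)\longrightarrow(\eta-\eta')\re\Xi_U,
\]
which proves property (c) of Definition \ref{def:branch}.

For $\eta=0$, equation \eqref{fixed} is invariant under $O(N)$, and so is its unique solution. A radial divergence-free field in $L^2$ vanishes. This proves (b).

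\smallskip
\noindent\textbf{Step 3} (The solutions are energy solutions).
We drop the index $\eta$. Since $\omega\ge2N$ and $\alpha<N-2$, undoing the scaling gives
\begin{equation}\label{flat}
\|\tilde c\|_{H^1\cap W^{1,\infty}}+\|\tilde n\|_{L^2\cap L^\infty}+\|u\|_{L^2\cap L^\infty}+\|\tilde n\nabla\Phi\|_2\le Ct^N.
\end{equation}
The functions $n^\ap$ and $\nabla c^\ap$ are supported in $\{|x|\le3\}$, and
\begin{equation}\label{apbound}
|n^\ap|\le C(t+|x|^2)^{-1-\alpha/2},\qquad|\nabla c^\ap|\le Ct\,(t+|x|^2)^{-3/2}.
\end{equation}

\emph{The velocity.} It is bounded, starts from zero, and is driven by the force $\PP(n\nabla\Phi)=\PP(\tilde n\nabla\Phi)\in L^\infty L^2$. Hence $u\in L^\infty H^1\cap L^2H^2$ and \eqref{kinetic} holds. By \eqref{hardy} and Duhamel's formula, $u$ is H\"older continuous for $t>0$. Linear parabolic theory then shows that $c$ and $n$ are classical for $t>0$. This gives (a).

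\emph{The density.} Apart from the error of Step 1, the source in the heat equation for $\tilde n$ is the divergence of
\[
-\tilde n\,(u+\nabla\tilde c+\nabla c^\ap)-n^\ap(u+\nabla\tilde c).
\]
By \eqref{flat}, \eqref{apbound} and the Cauchy-Schwarz inequality, this flux is bounded in $L^1$. Therefore $\tilde n\in C([0,T];L^1)$ and $\tilde n(0)=0$. By dominated convergence, $n(t)\to n_0$ in $L^q$ for $1\le q<N/(2+\alpha)$.

On $[t_0,T]$, the function $n$ solves a linear equation in divergence form with the bounded drift $u+\nabla c$. So its integral is conserved, and the $L^1$ norm of its negative part does not increase. Letting $t_0\to0$, we obtain $n\ge0$ and conservation of mass. Since $\|u+\nabla c\|_\infty\le Ct^{-1/2}$, testing with bounded approximations of $\langle x\rangle$ shows that $\int|x|n$ is bounded. Together with the convergence in $L^q$, this implies that $\int n|\log n|$ is bounded and that the entropy is continuous at $t=0$.

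By \eqref{flat} and \eqref{apbound}, $\|\nabla c\|_2^2\le Ct^{1/2}$. If $\alpha=0$, then also $\|n\|_\infty\le C/t$. If $\alpha>0$, then $c=0$. In both cases $\int n|\nabla c|^2\le Ct^{-1/2}$. Write the entropy identity on $[t_0,t]$ and use
\[
|\nabla n\cdot\nabla c|\le2|\nabla\sqrt n|^2+\tfrac12n|\nabla c|^2.
\]
Letting $t_0\to0$ yields $\nabla\sqrt n\in L^2L^2$ and \eqref{entropy}.

\emph{The oxygen} ($\alpha=0$, $b>0$). We have $b-Ct\le c\le B+Ct$. So $c\ge b/2$ if $T$ is small. Both $\|n\|_2^2$ and $\|\nabla c\|_4^4$ are $O(t^{-1/2})$. Thus $cn+u\cdot\nabla c\in L^2L^2$, and $\nabla^2c\in L^2L^2$ by maximal regularity. It follows that $\nabla\sqrt c\in L^\infty L^2\cap L^2H^1$. If $b=0$, then $c\equiv0$ and there is nothing to prove.

The terms $n\nabla c$, $nu$, $cn$ and $n\nabla\Phi$ are locally integrable up to $t=0$. For the last one, \eqref{apbound} gives $\|n^\ap\nabla\Phi\|_1\le C(1+|\log t|)$. Hence $[c,n,u]$ is a distributional solution of the Cauchy problem, and it is an energy solution.

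Finally, let $\alpha=0$ and let $M$ denote the supremum in \eqref{Xbound}. Then
\[
c\le M+Ct,\quad|\nabla c|\le M(t+|x|^2)^{-\frac12}+Ct,\quad n\le2M(t+|x|^2)^{-1}+Ct,\quad|u|\le Ct.
\]
We have $\int_0^\infty(t+|y|^2)^{-2}dt=|y|^{-2}$ and $\int_{|y-x|<R}|y|^{-2}dy\le C(N)R^{N-2}$. These estimates give membership in $\X_T$ and \eqref{Xbound}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Fix $a$ as in Proposition \ref{prop:attract} and put $b=1/a$. Let $A,B>0$ be given by Lemma \ref{lem:profile}. The number $\lambda_*$ in Proposition \ref{prop:branch} does not depend on $\gamma$, while Proposition \ref{prop:attract} provides an eigenvalue with real part at least $\mu_*\sqrt\gamma$. So Proposition \ref{prop:branch} applies for all large $\gamma$. \qed

\subsection*{Proof of Theorem \ref{thm:small}}
First choose $a$ so small that, for $b=0$, both $A$ and the right-hand side of \eqref{Xbound} are less than $\delta/2$. This is possible by Lemma \ref{lem:profile}(ii). The number $\lambda_*$ can be taken independent of $b$. Next choose $\gamma<0$ as in Proposition \ref{prop:repel}.

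For small $b>0$ there is then an eigenvalue with real part at least $\lambda_*$. Moreover, by Lemma \ref{lem:profile}, the numbers $A$ and $B$ and the right-hand side of \eqref{Xbound} are positive and less than $\delta$. Apply Proposition \ref{prop:branch} and decrease $T$ if necessary. \qed

\subsection*{Proof of Theorem \ref{thm:regular}}
Here $\bar c=0$, so $\lambda_*$ depends only on $N$ and $\alpha$. The result follows from the first part of Proposition \ref{prop:repel} and from Proposition \ref{prop:branch}. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
We omit the bars and put
\[
p=c',\qquad m=r^{1-N}\int_0^r\sigma^{N-1}n\,d\sigma,\qquad h=\Delta c=nc-\tfrac r2p.
\]
Integrating \eqref{profile} once gives
\begin{equation}\label{first}
p=r^{1-N}e^{-r^2/4}\int_0^r\sigma^{N-1}e^{\sigma^2/4}nc\,d\sigma,\qquad n'=n\big(p-\tfrac r2\big)+\tfrac{N-2}2\,m.
\end{equation}
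A contraction argument yields a unique local solution, which is smooth, even in $r$, and depends smoothly on $(a,b)$. By \eqref{first}, we have $n>0$, $p\ge0$ and $c\ge b$ as long as it exists. Also $c''(0)=ab/N$ and $n''(0)=a(ab-1)/N$.

\emph{Monotonicity.} The equations imply
\begin{gather}
\big(r^{N-1}e^{r^2/4-c}\,n'\big)'=r^{N-1}e^{r^2/4-c}\,n\,(h-1),\label{nh}\\
h'+\tfrac r2h=n'c+\big(n+\tfrac{N-2}2\big)p.\label{h}
\end{gather}
Put $\kappa=(N-2+2a)/N<1$. We have $h(0)=ab\le1$. If $ab=1$, then \eqref{h} gives $h''(0)=(\kappa-1)/2<0$. In either case $h<1$ for small $r>0$.

Suppose that $h<1$ on $(0,r_1)$. On this interval $n'<0$ by \eqref{nh}, so $n\le a$. Also $p\le r/N$, because $\Delta c\le1$. Then \eqref{h} gives $h'+\frac r2h\le\frac r2\kappa$, and so
\[
h(r_1)\le\kappa+(ab-\kappa)e^{-r_1^2/4}<1.
\]
Thus $h<1$, $n'<0$ and $p\le r/N$ on the whole interval of existence. In particular, the solution is global.

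\emph{Decay.} We use the elementary fact that $f'+\frac r2f=O(r^j)$ implies $f=O(r^{j-1})$ as $r\to\infty$. All constants below are uniform in $b\in[0,1/a]$.

If $b>0$, the function $\varrho=p/c\ge0$ satisfies $\varrho'+\frac r2\varrho\le n\le a$. Hence $\varrho\le2a/r+O(r^{-3})$, and so $c\le Cb\,r^{2a}$ and $p\le Cb\,r^{2a-1}$ for $r\ge1$. If $b=0$, then $c=p=0$.

Next put $q=rn/m$. Since $n$ decreases, $0<q\le N$. By \eqref{first},
\begin{equation}\label{q}
q'+\tfrac r2\big(q-(N-2)\big)=qp+\frac{q(N-q)}r,\qquad\big(\log(rm)\big)'=\frac{q-(N-2)}r.
\end{equation}
The first equation gives $q-(N-2)=O(r^{2a-2})$. As $a<1$, the second shows that $rm$ has a positive finite limit. Hence $r^2n=q\,rm\to A>0$, uniformly in $b$.

We can now repeat the argument with $n=O(r^{-2})$. It gives $\varrho=O(r^{-3})$, so that $c\le Cb$, $p\le Cb\,r^{-3}$, and $c$ has a limit $B$. Then \eqref{q} gives $q-(N-2)=O(r^{-2})$, and therefore
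\[
n'=m\Big(\frac{qp}r-\frac{q-(N-2)}2\Big)=O(r^{-3}).
\]
The second derivatives are bounded by \eqref{profile}. This proves (i).

For $b=0$ the equation for $n$ is linear, and $e^\Delta|y|^{-2}$ is a regular radial solution. Continuous dependence on compact intervals, together with the uniform estimates at infinity, gives (ii).

\emph{The limit $a\to1$.} For $a=b=1$ the solution is $n\equiv1$, $c=1+r^2/(2N)$. Let $b=1/a$ and $a\to1$. For each $R$ we have $n\to1$ in $C^4([0,R])$. Since $n$ is even and $n''(0)=0$, it follows that $|n'|\le o(1)\,r^3$ on $[0,R]$. On the other hand, \eqref{first} gives $|n'|\le rn/2\le r/2$, while $\int_0^\infty|n'|\,dr\le1$. Consequently
\[
\limsup_{a\to1}d(a)^2\le\limsup_{a\to1}\int_R^\infty\frac{|n'|}{2r^2}\,dr\le\frac1{2R^2}.
\]
Letting $R\to\infty$ proves (iii).
\end{proof}

\end{document}
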